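\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{\Large\bf Three-generation models from $SO(32)$ heterotic string theory\\
without five-branes or exotic quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct three-generation models from $SO(32)$ heterotic string theory on three 2-tori with oblique magnetic fluxes, which satisfy the Bianchi identity without five-branes. The visible sector is supersymmetric. Its tadpole is canceled by a mirror sector, all states connecting the two sectors are massive, and there are no tachyons. The massless fields charged under the standard model are exactly three generations of quarks and leptons, Higgs doublets, and the adjoint multiplets present in any toroidal model. All Yukawa matrices have rank three at tree level. In a variant with vector-like charged singlets, the fluxes break the visible gauge group directly to $SU(3)_C\times SU(2)_L\times U(1)_Y$. We also prove that factorizable fluxes cannot give such models.
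\end{abstract}

\tableofcontents

\section{Introduction}

A string compactification fixes the gauge group, the number of generations and the Yukawa couplings in terms of geometrical data. A basic problem of string phenomenology is to find data which give the standard model and little else. The $SO(32)$ heterotic string on a six-dimensional torus with magnetic fluxes is one of the simplest places to look. The fluxes break the gauge symmetry and generate chirality at the same time~\cite{Witten}, and the whole massless spectrum can be computed.

Abe, Kobayashi, Otsuka and Takano~\cite{AKOT} searched this framework using factorizable fluxes, that is, fluxes along each of three 2-tori. They obtained three generations, a massless hypercharge gauge boson and tree-level Yukawa couplings. However, their fluxes satisfy the Bianchi identity only after five-branes are added. These bring further charged matter, and some of them must be anti-five-branes, as we recall in Sec.~\ref{subsec:susy}. Moreover, the models which obey the K-theory condition contain extra vector-like quarks. Fluxes without five-branes were given later in Ref.~\cite{AKOTT}, where non-vanishing D-terms and extra vector-like matter were assumed to be removed by other dynamics. Quark masses and mixings were studied in Ref.~\cite{Flavor}.

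Related constructions are known in other settings. Bachas~\cite{Bachas} found a non-supersymmetric three-family model on a magnetized torus and pointed out that Wilson lines can remove tachyons (see also Ref.~\cite{BBBLW}). Intersecting D-branes on tori give the chiral fermions of the standard model without supersymmetry~\cite{IMR}, as well as locally supersymmetric models whose tadpoles are left to additional branes~\cite{CIM,Kokorelis}. Oblique fluxes were used for a type I $SU(5)$ model in Ref.~\cite{AKP}. On Calabi-Yau manifolds there are supersymmetric $SO(32)$ models of $SU(5)$ type without five-branes~\cite{GLR}, in which the $U(1)$ of $U(5)$ forbids a perturbative top Yukawa coupling. There are also models with Pati-Salam or direct flux breaking~\cite{Otsuka,OT}. The explicit example of Ref.~\cite{OT} has five-branes and 39 Higgs pairs, and only its chiral indices are determined.

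In this paper we keep the three 2-tori of Ref.~\cite{AKOT} and allow oblique fluxes, which have legs on two different 2-tori. We give two flux configurations, Models I and II, each in two versions labeled by $q=1,3$. They have the following properties.
\begin{enumerate}
\item[(i)] The fluxes are properly quantized, including the K-theory condition, and they satisfy the Bianchi identity with no five-branes.
\item[(ii)] The visible gauge group is $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_{B-L}$ in Model I and $SU(3)_C\times SU(2)_L\times U(1)_Y$ in Model II. The hypercharge has the normalization $k_Y=5/3$.
\item[(iii)] The visible sector preserves ${\cal N}=1$ supersymmetry (SUSY), every state connecting it to the hidden sector is massive, and the gauge sector has no tachyons.
\item[(iv)] In Model I, the massless chiral multiplets charged under the standard model are exactly three generations, $8q$ Higgs pairs, and three adjoints of $SU(3)_C$ and of $SU(2)_L$. Model II has in addition $q$ Higgs pairs and $q$ vector-like pairs of charged singlets. There are no extra quarks, vector-like or not, and no massless fractional charges.
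\item[(v)] The up, down, charged lepton and Dirac neutrino mass matrices have rank three for generic Higgs vacuum expectation values (VEVs). In Model I with $q=3$, the quark mass ratios in each sector and the quark mixing matrix can take any values.
\end{enumerate}
To our knowledge, no earlier toroidal model has these properties together. We also show that (i), (iii), (iv) and (v) cannot hold simultaneously for factorizable fluxes with a hypercharge of the type used in Ref.~\cite{AKOT}.

As in Ref.~\cite{AKOT}, we work with the ten-dimensional super Yang-Mills theory on a fixed flat torus, at leading order in $\alpha'$ and the string coupling. The fluxes carry positive energy, and we neglect their back-reaction on the closed string fields. Our models are therefore not static string vacua, and in this respect they fall short of the Calabi-Yau models quoted above.

The consistency conditions and mass formulas are collected in Sec.~\ref{sec:setup}. The models are defined in Sec.~\ref{sec:models}, where properties (i)--(v) are derived in turn, and Sec.~\ref{sec:con} contains our conclusions. Appendix~\ref{app:zero} computes the zero-modes, and Appendix~\ref{app:fact} treats factorizable fluxes.

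\section{$SO(32)$ heterotic string theory on tori with oblique magnetic fluxes}
\label{sec:setup}

\subsection{Gauge backgrounds and consistency conditions}
\label{subsec:cons}

The internal space is $X=(T^2)_1\times(T^2)_2\times(T^2)_3$, where $(T^2)_i$ has coordinates $(x^{2i-1},x^{2i})$ and $x^m\sim x^m+1$. We write $e^{mn\cdots}=dx^m\wedge dx^n\wedge\cdots$. Let $H_I$ ($I=1,\dots,16$) be the Cartan generators, so that the roots are the permutations of $(\pm1,\pm1,0,\dots,0)$. We consider the backgrounds
\begin{equation}
A=2\pi\sum_I H_I\Big(\sum_{m<n}n^I_{mn}\,x^m dx^n+\sum_m\xi^I_m\,dx^m\Big),
\qquad F_I\equiv\sum_{m<n}n^I_{mn}\,e^{mn},
\label{eq:A}
\end{equation}
with magnetic fluxes $n^I_{mn}$ and Wilson lines $\xi^I_m$. The fluxes are factorizable if only $n_{12}$, $n_{34}$ and $n_{56}$ are non-zero, and oblique otherwise.

Equation~(\ref{eq:A}) is a superposition of monopole fields on the coordinate 2-tori. It defines a $Spin(32)/\mathbb{Z}_2$ bundle if every vector $n_{mn}=(n^1_{mn},\dots,n^{16}_{mn})$ lies in the lattice
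\begin{equation}
\Lambda_{16}=\Big\{v\in\mathbb{Z}^{16}\cup(\mathbb{Z}+\hf)^{16}\ \Big|\ \sum_I v^I\in2\mathbb{Z}\Big\}.
\label{eq:lattice}
\end{equation}
The evenness of the sum is the K-theory condition, and half-integer fluxes describe bundles without vector structure~\cite{BBBLW}.

On the flat torus, the Bianchi identity reads in cohomology~\cite{BHW}
\begin{equation}
\frac12\sum_I F_I\wedge F_I=\sum_s N_s\,\delta(C_s),
\label{eq:bianchi}
\end{equation}
where $\delta(C_s)$ is dual to the curve $C_s$ wrapped by $N_s$ five-branes. Negative $N_s$ stand for anti-five-branes. We will require the left-hand side to vanish.

The $U(1)$ gauge bosons have Stueckelberg couplings to the internal components of the $B$-field and to the universal axion. The gauge boson of the generator $\sum_I y_IH_I$ stays massless if and only if~\cite{BHW,AKOT}
\begin{equation}
\sum_I y_IF_I=0,\qquad \sum_I y_I\int_X F_I\wedge F_I\wedge F_I=0 .
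\label{eq:massless}
\end{equation}

\subsection{Supersymmetry and the tadpole}
\label{subsec:susy}

A flux $F$ preserves the SUSY associated with a K\"ahler form $J$ if it is of type $(1,1)$ and $J\wedge J\wedge F=0$. Such a form obeys
\begin{equation}
J\wedge F\wedge F=-|F|^2\,{\rm vol}_X .
\end{equation}
If all sixteen $F_I$ preserve the same SUSY and do not all vanish, Eq.~(\ref{eq:bianchi}) gives
\begin{equation}
\sum_sN_s\int_{C_s}J=-\frac12\sum_I\int_X|F_I|^2\,{\rm vol}_X<0 .
\label{eq:nogo}
\end{equation}
Anti-five-branes are then needed, and they break that SUSY. This is a standard obstruction, whose type I version was discussed in Ref.~\cite{BGKL}. It applies in particular to the models of Ref.~\cite{AKOT}.

A magnetized torus therefore cannot be supersymmetric as a whole. What one can ask for is a supersymmetric visible sector, together with a hidden sector which cancels the tadpole and has no light states in common with it. The idea of sectors which preserve different supersymmetries is familiar from intersecting branes~\cite{CIM}.

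\subsection{Masses and zero-modes}
\label{subsec:mass}

The fields along a root $\alpha$ are sections of a line bundle $\cL_\alpha$ with first Chern class $F_\alpha=\sum_I\alpha_IF_I$. Let $\pm if_1,\pm if_2,\pm if_3$ be the eigenvalues of the antisymmetric matrix $2\pi F_\alpha$ in an orthonormal frame, with $f_1\ge f_2\ge f_3\ge0$. In the background Feynman gauge, the mass operator of the bosons is $-D^2$ plus a spin term with eigenvalues $0$ and $\pm2f_i$~\cite{NO,Bachas}. The commutators of the covariant derivatives imply $-D^2\ge f_1+f_2+f_3$.

Suppose further that the metric is diagonal and that $F_\alpha$ has no leg along the circle $x^m$, of length $\ell_m$. The momentum along this circle is then conserved and takes the values
\begin{equation}
P\in\frac{2\pi}{\ell_m}\,(\mathbb{Z}+\alpha\cdot\xi_m).
\label{eq:P}
\end{equation}
It adds $P^2$ to $-D^2$ and to the square of the Dirac operator. Hence
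\begin{equation}
M^2_{\rm boson}\ge f_2+f_3-f_1+P^2,\qquad M^2_{\rm fermion}\ge P^2,
\label{eq:bound}
\end{equation}
where $P$ is omitted if there is no such circle.

A supersymmetric $F_\alpha$ is given by a traceless hermitian $3\times3$ matrix, so that $f_1=f_2+f_3$ and no tachyon appears. In this case $\cL_\alpha$ is holomorphic. The massless vector and chiral multiplets are counted by $H^0(X,\cL_\alpha)$ and $H^1(X,\cL_\alpha)$, respectively, and $H^2(X,\cL_\alpha)$ is dual to $H^1(X,\cL_{-\alpha})$. For three roots which add up to zero, the Yukawa coupling is proportional to the cup product of the three $H^1$ groups into $H^3(X,{\cal O})=\mathbb{C}$~\cite{GSW}.

\section{Three-generation models without five-branes}
\label{sec:models}

\subsection{Magnetic fluxes and Wilson lines}
\label{subsec:flux}

Let $(p,q)=(3,1)$ or $(1,3)$, so that $pq=3$. We take three rectangular 2-tori with the orthonormal frame
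\begin{equation}
(\theta^1,\dots,\theta^6)=R\,(dx^1,\ dx^2,\ q\,dx^3,\ dx^4,\ \epsilon\,dx^5,\ p\,\epsilon\,dx^6),
\qquad 0<\epsilon\le\frac18 ,
\label{eq:metric}
\end{equation}
and $\epsilon R\gg\sqrt{\alpha'}$. The holomorphic one-forms are $\theta^{2i-1}+i\theta^{2i}$, and $J=\theta^{12}+\theta^{34}+\theta^{56}$. The fluxes are built from four integral two-forms,
\begin{align}
\lambda&=e^{15}+p\,e^{26}=\frac{\theta^{15}+\theta^{26}}{\epsilon R^2},&
\omega_1&=q\,e^{34}-e^{12}=\frac{\theta^{34}-\theta^{12}}{R^2},\nonumber\\
\omega_2&=q\,e^{13}+e^{24}=\frac{\theta^{13}+\theta^{24}}{R^2},&
\omega_3&=e^{14}-q\,e^{23}=\frac{\theta^{14}-\theta^{23}}{R^2}.
\label{eq:forms}
\end{align}
All four satisfy the SUSY condition for $J$. Their products are
\begin{equation}
\lambda\wedge\lambda=-2p\,e^{1256},\qquad
\omega_i\wedge\omega_j=-2q\,\delta_{ij}\,e^{1234},\qquad
\frac16\int_X(s\lambda+k\cdot\omega)^3=-3s^2k_1 ,
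\label{eq:products}
\end{equation}
for any number $s$ and any vector $k=(k_1,k_2,k_3)$.

The visible sector consists of eight Cartan directions, divided into five groups $a=c,l,w,u,d$ of sizes $N_a$. The groups $c$ and $w$ carry $SU(3)_C$ and $SU(2)_L$. We set
\begin{equation}
F_a=\hf\lambda+k_a\cdot\omega ,
\label{eq:Fa}
\end{equation}
with the vectors $k_a$, hypercharges $Y_a$ and Wilson lines $\xi_5^a$ of Table~\ref{tab:flux}, and $\xi^a_6=0$. The remaining Wilson lines $\xi^a_1,\dots,\xi^a_4$ are generic, in a sense specified in Sec.~\ref{subsec:matter}. In both models,
\begin{equation}
\sum_aN_ak_a=0,\qquad \sum_aN_a|k_a|^2=8,\qquad |k_a|^2\le\frac32 .
\label{eq:sums}
\end{equation}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$a$&$N_a$&$Y_a$&$k_a$ (Model I)&$k_a$ (Model II)&$\xi^a_5$\\ \hline\hline
$c$&3&$\frac16$&$(0,\hf,\hf)$&$(0,\hf,\hf)$&$\frac18$\\
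$l$&1&$-\hf$&$(0,\hf,\hf)$&$(0,\hf,-\hf)$&$-\frac18$\\
$w$&2&$0$&$(1,-\hf,-\hf)$&$(1,-\hf,-\hf)$&$0$\\
$u$&1&$\hf$&$(-1,-\hf,-\hf)$&$(-1,-\hf,-\hf)$&$0$\\
$d$&1&$-\hf$&$(-1,-\hf,-\hf)$&$(-1,-\hf,\hf)$&$0$\\ \hline
\end{tabular}
\caption{The hypercharges, fluxes and Wilson lines of the visible sector.}
\label{tab:flux}
\end{table}

The other eight Cartan directions, labeled by $a'$, form the hidden sector and have zero hypercharge. Their gauge fields are the images of the visible ones under the reflection $\sigma:x^2\to-x^2$, shifted by a Wilson line:
\begin{equation}
A_{a'}=\sigma^*A_a+\pi\,(dx^5+dx^6),\qquad F_{a'}=\sigma^*F_a .
\label{eq:mirror}
\end{equation}

Let us check the quantization condition~(\ref{eq:lattice}). The vector $n_{15}$ has sixteen entries $\hf$, whose sum is 8. The vector $n_{26}$ has eight entries $p/2$ and eight entries $-p/2$. The vectors $n_{12}$ and $n_{34}$ have integer entries, while $n_{13}$, $n_{14}$, $n_{23}$ and $n_{24}$ have half-integer entries, and each of these six has zero sum by Eq.~(\ref{eq:sums}). All other $n_{mn}$ vanish. Thus every $n_{mn}$ belongs to $\Lambda_{16}$.

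Next, Eqs.~(\ref{eq:products}) and (\ref{eq:sums}) give the tadpole of the visible sector,
\begin{equation}
\sum_aN_a\,F_a\wedge F_a=-4p\,e^{1256}-16q\,e^{1234}.
\end{equation}
Both terms contain $dx^2$ and are odd under $\sigma$. The hidden sector therefore cancels them, and $\sum_IF_I\wedge F_I=0$ holds pointwise. No five-branes are needed, so that no Witten anomaly on five-branes has to be considered. This proves (i).

\subsection{Gauge symmetry}

The only roots with a trivial line bundle are those of $SU(3)_C\times SU(2)_L$ and of its mirror image. In Model I, the groups $c$ and $l$ have equal fluxes, and so do $u$ and $d$, but they are separated by Wilson lines. In Model II all five fluxes are distinct.

It remains to solve Eq.~(\ref{eq:massless}). The eight forms $\lambda$, $\omega_i$, $\sigma^*\lambda$ and $\sigma^*\omega_i$ are linearly independent, so that the first condition must hold in each sector separately. In the visible sector it reads
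\begin{equation}
\sum_aN_ay_a=0,\qquad\sum_aN_ay_ak_a=0 .
\label{eq:y}
\end{equation}
The second condition then follows, because $\int_XF_a^3$ is proportional to the first component of $k_a$ by Eq.~(\ref{eq:products}).

The hypercharge solves Eq.~(\ref{eq:y}) in both models, since $\sum_aN_aY_a=0$ and $k_c-k_l+k_u-k_d=0$. In Model I the general solution is $3y_c+y_l=y_w=y_u+y_d=0$, which is spanned by $Y$ and $B-L$. In Model II the differences
\begin{equation}
k_w-k_u=(2,0,0),\qquad k_c-k_w=(-1,1,1),\qquad k_c-k_l=(0,0,1)
\end{equation}
are linearly independent. Equation~(\ref{eq:y}) then has rank four, and the hypercharge is its only solution. Its normalization is $k_Y=2\sum_aN_aY_a^2=5/3$, as in $SU(5)$ unification. This proves (ii).

\subsection{Absence of tachyons}

The visible roots carry fluxes $s\lambda+k\cdot\omega$, which all preserve the SUSY of $J$. Since $\sigma$ is an isometry, the hidden roots preserve the SUSY of $\sigma^*J$. The shift in Eq.~(\ref{eq:mirror}) is trivial on these roots, and the hidden spectrum is a mirror copy of the visible one. Neither sector contains a tachyon.

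We denote by $a\pm b'$ the roots with an entry $+1$ in the group $a$ and an entry $\pm1$ in the group $b'$. Up to an overall sign, these are all the roots connecting the two sectors. Their fluxes are
\begin{equation}
F_{a+b'}=e^{15}+k_a\cdot\omega+k_b\cdot\sigma^*\omega,\qquad
F_{a-b'}=p\,e^{26}+k_a\cdot\omega-k_b\cdot\sigma^*\omega .
\end{equation}
The point of the construction is that the first has no leg along $x^6$ and the second has no leg along $x^5$. For $a+b'$ we have $\alpha\cdot\xi_6=\hf$. For $a-b'$ we have $\alpha\cdot\xi_5=\xi^a_5-\xi^b_5-\hf$, whose distance from the integers is at least $\frac14$. Equation~(\ref{eq:P}) gives in both cases
\begin{equation}
|P|\ge\frac{\pi}{3\epsilon R}.
\end{equation}

In the frame~(\ref{eq:metric}), the forms $e^{15}$ and $p\,e^{26}$ have operator norm $1/(\epsilon R^2)$, and $k\cdot\omega$ has operator norm $|k|/R^2$. Since $|k_a|+|k_b|<5/2$, the triangle inequality bounds $f_1$ by $2\pi(\epsilon^{-1}+5/2)/R^2$. Equation~(\ref{eq:bound}) then yields
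\begin{equation}
M^2_{\rm boson}\ge\frac{2\pi}{R^2}\left(\frac{\pi}{18\epsilon^2}-\frac1\epsilon-\frac52\right),
\qquad
M^2_{\rm fermion}\ge\frac{\pi^2}{9\epsilon^2R^2}.
\end{equation}
The bracket is larger than $0.6$ at $\epsilon=1/8$ and grows as $\epsilon$ decreases. All connecting states are therefore massive, which proves (iii). They are the only states of the gauge sector with non-supersymmetric masses, and the only ones with fractional electric charges.

\subsection{Matter content}
\label{subsec:matter}

It is now enough to examine the visible roots $a\pm b$. We use the projection
\begin{equation}
\pi_B:\ X\to B=(T^2)_1\times(T^2)_2 ,
\end{equation}
whose fiber is $(T^2)_3$.

\paragraph{The roots $a+b$.}
Their flux is $\lambda+k\cdot\omega$ with $k=k_a+k_b$. As shown in Appendix~\ref{app:zero}, the zero-modes are determined by a curve $\Sigma=\Sigma_1\cup\dots\cup\Sigma_p\subset B$, which consists of $p$ disjoint copies of $(T^2)_2$:
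\begin{equation}
H^{j+1}(X,\cL_{a+b})\simeq\bigoplus_{i=1}^pH^j(\Sigma_i,\cM),\qquad\deg\cM|_{\Sigma_i}=q\,k_1 .
\label{eq:local}
\end{equation}
Here $\cM$ is the restriction of $\cL_{a+b}$ to $B$. On an elliptic curve, a line bundle of positive degree has only $H^0$, and one of negative degree has only $H^1$. Hence for $k_1>0$ there are exactly $pq\,k_1=3k_1$ chiral multiplets along $a+b$ and none along $-(a+b)$. For $k_1<0$ the roles are reversed.

The four types of roots $c+c$, $c+l$, $w+u$ and $w+d$ have $k_1=0$. They have no zero-modes if $\cM$ is non-trivial on every $\Sigma_i$. A change of $\xi_3$ and $\xi_4$ leaves $\Sigma$ fixed and twists $\cM$ by an arbitrary flat bundle on $(T^2)_2$. This condition thus fails only on a closed set of Wilson lines of measure zero, which we exclude.

\paragraph{The roots $a-b$.}
Their flux is $k\cdot\omega$ with $k=k_a-k_b$. The bundle $\cL_{a-b}$ is the product of a line bundle $\cN$ on $B$ and a flat bundle on $(T^2)_3$. If $\xi_5^a\neq\xi_5^b$, the flat bundle is non-trivial and there are no zero-modes. This leaves $u-w$, $d-w$ and $u-d$, besides the roots of the unbroken group, which give the vector multiplets and three adjoint chiral multiplets.

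For $k\ne0$, Eq.~(\ref{eq:surface}) shows that $\cN$ has only $H^1$, of dimension $q|k|^2$. The same holds for $\cN^{-1}$, and we obtain $q|k|^2$ vector-like pairs. The relevant vectors are
\begin{equation}
\begin{array}{llll}
\text{Model I:}&k_{u-w}=(-2,0,0),&k_{d-w}=(-2,0,0),&k_{u-d}=0,\\
\text{Model II:}&k_{u-w}=(-2,0,0),&k_{d-w}=(-2,0,1),&k_{u-d}=(0,0,-1).
\end{array}
\label{eq:kH}
\end{equation}
In Model I the root $u-d$ carries a flat bundle. We require it to be non-trivial, which again excludes a set of measure zero, and then it has no zero-modes.

The result is summarized in Table~\ref{tab:spec}, and it proves (iv). We have computed the cohomology groups themselves, so that no further vector-like pairs are present.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
Field&Root&$(SU(3)_C,SU(2)_L)_Y$&Model I&Model II\\ \hline\hline
$Q$&$c+w$&$(3,2)_{1/6}$&3&3\\
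$\bar u$&$-c-u$&$(\bar3,1)_{-2/3}$&3&3\\
$\bar d$&$-c-d$&$(\bar3,1)_{1/3}$&3&3\\
$L$&$l+w$&$(1,2)_{-1/2}$&3&3\\
$\bar e$&$-l-d$&$(1,1)_{1}$&3&3\\
$\bar\nu$&$-l-u$&$(1,1)_{0}$&3&3\\ \hline
$H_u$, $\tilde H_u$&$\pm(u-w)$&$(1,2)_{\pm1/2}$&$4q$ pairs&$4q$ pairs\\
$H_d$, $\tilde H_d$&$\pm(d-w)$&$(1,2)_{\mp1/2}$&$4q$ pairs&$5q$ pairs\\
$E$, $\tilde E$&$\pm(u-d)$&$(1,1)_{\pm1}$&0&$q$ pairs\\ \hline
$S$&$w+w$&$(1,1)_0$&6&6\\
$S'$&$-u-d$&$(1,1)_0$&6&6\\ \hline
\end{tabular}
\caption{All massless chiral multiplets of the visible sector, apart from the three adjoint multiplets which contain the Wilson line moduli.}
\label{tab:spec}
\end{table}

\subsection{Yukawa couplings}
\label{subsec:yukawa}

The roots in Table~\ref{tab:spec} add up to zero for each term of
\begin{equation}
W=y^u\,Q\bar uH_u+y^d\,Q\bar dH_d+y^e\,L\bar eH_d+y^\nu\,L\bar\nu H_u .
\end{equation}
We now show that the couplings are non-zero and have full rank. The four cases can be treated together.

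Let $\cL$ be the bundle of $Q$ or $L$, and let $\pi_B^*\cN$ be that of the Higgs field. Then $c_1(\cN)=h\cdot\omega$, with $h_1=-2$ and $|h|^2=4$ or $5$ by Eq.~(\ref{eq:kH}). The Higgs VEV is an element $\phi\in H^1(B,\cN)$. The right-handed field has the bundle $(\cL\otimes\pi_B^*\cN)^{-1}$, and by Serre duality the mass matrix is the multiplication
\begin{equation}
\phi:\ H^1(X,\cL)\to H^2(X,\cL\otimes\pi_B^*\cN).
\end{equation}
By Eq.~(\ref{eq:leray}), this is the multiplication $H^0(\Sigma,\cM)\to H^1(\Sigma,\cM\otimes\cN)$ by $\phi|_\Sigma$. Both $\cM$ and $\cM'\equiv(\cM\otimes\cN)^{-1}$ have degree $q$ on each $\Sigma_i$. The mass matrix is thus block diagonal, with $p$ blocks of size $q\times q$:
\begin{equation}
m^{(i)}_{\beta\gamma}=\big\langle\phi|_{\Sigma_i},\,s_\beta s'_\gamma\big\rangle .
\label{eq:massmatrix}
\end{equation}
Here $s_\beta$ and $s'_\gamma$ are bases of $H^0(\Sigma_i,\cM)$ and $H^0(\Sigma_i,\cM')$. The bracket is the duality between $H^1(\Sigma_i,\cN)$ and $H^0(\Sigma_i,\cM\otimes\cM')$.

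Every element of $H^1(\Sigma_i,\cN)$ is the restriction of a Higgs VEV. Indeed, the cokernel of the restriction map is contained in $H^2(B,\cN(-\Sigma_i))$. The class of $\Sigma_i$ is $e^{12}$, and
\begin{equation}
\int_B(h\cdot\omega-e^{12})^2=-2q\,(|h|^2+h_1)<0 ,
\end{equation}
so that this group vanishes by Eq.~(\ref{eq:surface}).

We may therefore choose $\phi|_{\Sigma_i}$ to be the sum of the evaluations at $q$ general points $z_1,\dots,z_q$ of $\Sigma_i$. Then $m^{(i)}_{\beta\gamma}=\sum_js_\beta(z_j)s'_\gamma(z_j)$ is a product of two invertible matrices. Hence $\det m^{(i)}$ is a non-zero polynomial in $\phi$, and so is the product over $i$. All four mass matrices have rank three for generic VEVs of $H_u$ and $H_d$.

For $q=1$ the matrices~(\ref{eq:massmatrix}) are diagonal. Mixing appears for $q=3$, where $\Sigma$ is a single curve. Let us consider Model I in this case. We take $\xi^u_{3,4}=\xi^d_{3,4}$ and adjust their common value so that $\cM'\simeq\cM$ on $\Sigma$ for both the up and the down quarks. This fixes the combinations $2\xi^c_{3,4}+\xi^w_{3,4}+\xi^u_{3,4}$. The conditions of Sec.~\ref{subsec:matter} can still be met by choosing $\xi^c_{3,4}$ and $\xi^l_{3,4}$ generically and $\xi^u_1\neq\xi^d_1$ mod 1.

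The fields $Q$, $\bar u$ and $\bar d$ have fluxes $\pm\lambda+\omega_1$. Their wavefunctions are products of a section $s_\beta$ on $(T^2)_2$ and a generation-independent factor on $(T^2)_1\times(T^2)_3$. An orthonormal basis $s_\beta$ therefore normalizes all three kinetic terms, up to overall constants.

The sections $s_\beta$ embed $\Sigma$ in $\mathbb{P}^2$ as a smooth cubic, which lies on no conic. The six products $s_\beta s_\gamma$ are thus linearly independent. Since $\phi|_\Sigma$ is arbitrary, the up and down mass matrices are two arbitrary complex symmetric matrices. Writing them as $U_uD_uU_u^T$ and $U_dD_dU_d^T$, with unitary $U_{u,d}$ and diagonal $D_{u,d}$, we can realize any mass ratios in each sector and any mixing matrix. This completes the proof of (v). As in Ref.~\cite{Flavor}, the direction of the Higgs VEVs is an input.

\subsection{Comparison with factorizable fluxes}
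\label{subsec:fact}

Finally, we explain why oblique fluxes are needed. Consider factorizable fluxes with a hypercharge of the type used in Ref.~\cite{AKOT}. There are three color directions with $Y=1/6$ and two weak directions with $Y=0$. Each of the other eleven directions has either $Y=\pm\hf$ or $Y=0$, and we call it right-handed or hidden, respectively. Suppose that:
\begin{enumerate}
\item[(a)] the color, weak and right-handed directions preserve a common SUSY;
\item[(b)] the roots connecting them to the hidden directions, which carry fractional electric charges, have vanishing index;
\item[(c)] the colored zero-modes along roots with non-vanishing index are three $Q$, three $\bar u$ and three $\bar d$, and none of them lies in the antisymmetric representation of $U(3)$.
\end{enumerate}
A $\bar d$ in the antisymmetric representation has no Yukawa coupling to $Q$, so that the last requirement is necessary for a down mass matrix of rank three. Thus (a)--(c) follow from (iii)--(v). We prove in Appendix~\ref{app:fact} that they are incompatible with $\sum_IF_I\wedge F_I=0$, whatever the size of the fluxes. Enlarging the range of the search in Ref.~\cite{AKOT} could therefore not have produced such models.

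\section{Conclusion}
\label{sec:con}

We have constructed three-generation models from $SO(32)$ heterotic string theory on three 2-tori with oblique magnetic fluxes. The visible sector is supersymmetric, and its tadpole is odd under a reflection of the torus. The reflected sector cancels this tadpole, so that five-branes are unnecessary. Every flux between the two sectors leaves one short circle free, and Wilson lines on these circles make all connecting states heavy and non-tachyonic.

The resulting spectra contain exactly three generations and no exotic quarks, with a massless hypercharge of standard normalization and Yukawa matrices of rank three. In Model II the fluxes alone give the standard model gauge group in the visible sector. We have also shown that factorizable fluxes cannot achieve such a spectrum without five-branes.

Several problems remain. The dilaton and the metric moduli have tadpoles, and we have chosen the metric and the Wilson lines by hand. The adjoint multiplets and at least eight Higgs pairs are massless at tree level. The heavy connecting states will transmit SUSY breaking to the visible sector through loops. It would be interesting to compute these effects, including the potential of the Wilson lines, and to remove the adjoint multiplets by orbifolding.

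\appendix

\section{Zero-modes of oblique fluxes}
\label{app:zero}

First, let $\cN$ be a line bundle on the abelian surface $B$ with $\int_Bc_1(\cN)^2<0$. An effective divisor on $B$ can be moved by translations and has non-negative self-intersection. Hence neither $\cN$ nor $\cN^{-1}$ has a section. Serre duality and the Riemann-Roch theorem give
\begin{equation}
h^0(B,\cN)=h^2(B,\cN)=0,\qquad h^1(B,\cN)=-\frac12\int_Bc_1(\cN)^2 .
\label{eq:surface}
\end{equation}
For $c_1(\cN)=k\cdot\omega\neq0$, the last number is $q|k|^2$.

Next, let $\cL$ be a holomorphic line bundle on $X$ with $c_1(\cL)=\lambda+k\cdot\omega$. We follow the method used for spectral cover bundles~\cite{FMW,DHOR}. The restriction of $\cL$ to a fiber $E=(T^2)_3$ has degree zero, which defines a holomorphic map $g:B\to{\rm Pic}^0(E)$. By Eq.~(\ref{eq:A}), the holonomies around the circles $x^5$ and $x^6$ are
\begin{equation}
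\exp2\pi i\,(x^1+{\rm const}),\qquad\exp2\pi i\,(p\,x^2+{\rm const}).
\end{equation}
Thus $g$ is the projection to $(T^2)_1$, followed by an unramified covering of degree $p$. It is smooth, and $\Sigma=g^{-1}(0)$ consists of $p$ disjoint copies of $(T^2)_2$.

Let ${\cal P}$ be the normalized Poincar\'e bundle on ${\rm Pic}^0(E)\times E$. By its universal property,
\begin{equation}
\cL\simeq(g\times{\rm id})^*{\cal P}\otimes\pi_B^*\cM,\qquad\cM=\cL|_{B\times\{0\}} .
\end{equation}
The only non-vanishing direct image of ${\cal P}$ on ${\rm Pic}^0(E)$ is the first one, which is the skyscraper sheaf of length one at the origin~\cite[Sec.~13]{Mumford}. Flat base change gives $\pi_{B*}\cL=0$ and $R^1\pi_{B*}\cL=\cM|_\Sigma$. For any line bundle $\cN$ on $B$, the projection formula and the Leray spectral sequence then yield
\begin{equation}
H^{j+1}(X,\cL\otimes\pi_B^*\cN)\simeq H^j(\Sigma,\cM\otimes\cN).
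\label{eq:leray}
\end{equation}
These isomorphisms are compatible, up to sign, with multiplication by cohomology classes pulled back from $B$. The degree of $\cM$ on each component of $\Sigma$ is the coefficient of $e^{34}$ in $c_1(\cL)$, namely $qk_1$. This proves Eq.~(\ref{eq:local}). As a check, it gives $\chi(X,\cL)=-3k_1$, in agreement with Eq.~(\ref{eq:products}).

\section{The obstruction for factorizable fluxes}
\label{app:fact}

We assume (a)--(c) of Sec.~\ref{subsec:fact} together with $\sum_IF_I\wedge F_I=0$, and derive a contradiction.

To each Cartan direction we assign the vector $v=(v^1,v^2,v^3)$, where $v^i$ is its flux on $(T^2)_i$ divided by the area. With suitable orientations of the 2-tori, (a) states that $v^1+v^2+v^3=0$ for all visible, that is, non-hidden, directions. The index of a root is proportional to $\Pi(v)=v^1v^2v^3$, evaluated on the corresponding sum or difference of vectors. The Bianchi identity reads $\sum_Iv_I^iv_I^j=0$ for $i\neq j$.

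Let $c$ and $w$ be the color and weak vectors. By (c) we have $\Pi(2c)=0$, and after permuting the tori we may write $c=(t,-t,0)$. The net number of color triplets along the roots $c\pm v$ is proportional to
\begin{equation}
D(v)=\Pi(c+v)+\Pi(c-v)=2t\,v^3(v^2-v^1).
\end{equation}
By (c), $D(w)\neq0$, and no right-handed direction has $D$ of the same sign as $D(w)$. At least one of them, say $r$, has the opposite sign. In particular $t$, $w^3$ and $r^3$ are non-zero, and $r$ is not proportional to $w$.

By (b), a hidden vector $h$ satisfies $\Pi(h\pm v)=0$ for every visible $v$. Taking $v=c$, we find that either $h^3=0$, or $\pm h=(t,t,z)$ with $z\neq0$. If $h^3=0$, both $v=w$ and $v=r$ obey
\begin{equation}
(h^1+v^1)(h^2+v^2)=(h^1-v^1)(h^2-v^2)=0 .
\end{equation}
For $h^1h^2\neq0$ this forces $(v^1,v^2)=\pm(h^1,-h^2)$. If exactly one of $h^1$ and $h^2$ vanishes, the corresponding component of $v$ vanishes. In either case $r$ would be proportional to $w$. Hence $h^3=0$ implies $h=0$.

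By Eq.~(\ref{eq:nogo}), the hidden vectors cannot all vanish. Let $h=(t,t,z)$ with $z\neq0$ be one of them, up to sign. The conditions $\Pi(h\pm v)=0$ require $v^i=h^i$ and $v^j=-h^j$ for some $i\neq j$. Every visible vector is therefore equal, up to sign, to one of
\begin{equation}
v_0=(t,-t,0),\qquad v_1=(z-t,\,t,\,-z),\qquad v_2=(t,\,z-t,\,-z),
\end{equation}
and
\begin{equation}
D(v_0)=0,\qquad D(v_1)=-D(v_2)=2tz\,(z-2t).
\end{equation}
It follows that $z\neq2t$, $|z|=|w^3|$ and $|D(w)|=2|tz(z-2t)|$. These relations determine $z$, so that all non-zero hidden vectors are equal to $\pm h$.

Let $n_h$ be their number, and let $n_j$ be the number of visible directions of type $v_j$. The three components of the Bianchi identity become
\begin{align}
n_ht&=n_1(z-t)+n_2t,\nonumber\\
n_ht&=n_1t+n_2(z-t),\nonumber\\
0&=(n_h-n_0)\,t+(n_1+n_2)(z-t).
\end{align}
The first two imply $n_1=n_2$, because $z\neq2t$. The type to which $w$ belongs contains no right-handed direction, by the sign of $D$. Therefore $n_1=n_2=2$, and
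\begin{equation}
z=\hf\,n_ht,\qquad n_0=3n_h-4 .
\end{equation}

The color directions require $n_0\ge3$, and the rank requires $n_0+n_1+n_2+n_h=4n_h\le16$. Thus $n_h=3$ or $4$. For $n_h=4$ we get $z=2t$, which has been excluded. For $n_h=3$ we get $z=3t/2$, and the four remaining directions are hidden directions with zero flux. Condition (b) for these directions demands $\Pi(w)=0$, whereas $|\Pi(w)|=|tz(z-t)|\neq0$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Witten}
E.~Witten, Phys.\ Lett.\ B {\bf 149} (1984) 351.

\bibitem{AKOT}
H.~Abe, T.~Kobayashi, H.~Otsuka and Y.~Takano,
``Realistic three-generation models from $SO(32)$ heterotic string theory,''
arXiv:1503.06770.

\bibitem{AKOTT}
H.~Abe, T.~Kobayashi, H.~Otsuka, Y.~Takano and T.~H.~Tatsuishi,
``Gauge coupling unification in $SO(32)$ heterotic string theory with magnetic fluxes,''
arXiv:1507.04127.

\bibitem{Flavor}
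H.~Abe, T.~Kobayashi, H.~Otsuka, Y.~Takano and T.~H.~Tatsuishi,
``Flavor structure in $SO(32)$ heterotic string theory,''
arXiv:1605.00898.

\bibitem{Bachas}
C.~Bachas, ``A way to break supersymmetry,'' hep-th/9503030.

\bibitem{BBBLW}
C.~Bachas, M.~Bianchi, R.~Blumenhagen, D.~L\"ust and T.~Weigand,
``Comments on orientifolds without vector structure,''
arXiv:0805.3696.

\bibitem{IMR}
L.~E.~Ib\'a\~nez, F.~Marchesano and R.~Rabad\'an,
``Getting just the standard model at intersecting branes,''
hep-th/0105155.

\bibitem{CIM}
D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano,
hep-th/0201205; hep-th/0203160; hep-th/0302105.

\bibitem{Kokorelis}
C.~Kokorelis,
``$N=1$ locally supersymmetric standard models from intersecting branes,''
hep-th/0309070.

\bibitem{AKP}
I.~Antoniadis, A.~Kumar and B.~Panda,
``Supersymmetric $SU(5)$ GUT with stabilized moduli,''
arXiv:0709.2799; see also arXiv:0904.0910.

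\bibitem{GLR}
S.~Groot Nibbelink, O.~Loukas and F.~Ruehle,
``(MS)SM-like models on smooth Calabi-Yau manifolds from all three heterotic string theories,''
arXiv:1507.07559.

\bibitem{Otsuka}
H.~Otsuka, arXiv:1801.03684.

\bibitem{OT}
H.~Otsuka and K.~Takemoto,
``$SO(32)$ heterotic standard model vacua in general Calabi-Yau compactifications,''
arXiv:1809.00838.

\bibitem{BHW}
R.~Blumenhagen, G.~Honecker and T.~Weigand,
JHEP {\bf 0506} (2005) 020 [hep-th/0504232];
JHEP {\bf 0508} (2005) 009 [hep-th/0507041].

\bibitem{BGKL}
R.~Blumenhagen, L.~G\"orlich, B.~K\"ors and D.~L\"ust,
JHEP {\bf 0010} (2000) 006 [hep-th/0007024].

\bibitem{NO}
N.~K.~Nielsen and P.~Olesen, Nucl.\ Phys.\ B {\bf 144} (1978) 376.

\bibitem{GSW}
M.~B.~Green, J.~H.~Schwarz and E.~Witten,
{\it Superstring Theory}, Vol.~2, Cambridge University Press (1987).

\bibitem{FMW}
R.~Friedman, J.~Morgan and E.~Witten,
Commun.\ Math.\ Phys.\ {\bf 187} (1997) 679 [hep-th/9701162].

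\bibitem{DHOR}
R.~Donagi, Y.-H.~He, B.~A.~Ovrut and R.~Reinbacher,
``The particle spectrum of heterotic compactifications,''
hep-th/0405014.

\bibitem{Mumford}
D.~Mumford, {\it Abelian Varieties}, Oxford University Press (1970).

\end{thebibliography}

\end{document}
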